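\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\z{\mathbf{z}}
\newcommand\one{\mathbf{1}}
\newcommand\cH{\mathcal{H}}
\newcommand\cW{\mathcal{W}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\cR{\mathcal{R}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\eps{\varepsilon}
\newcommand\res{\mathbin{\llcorner}}
\newcommand\norm[1]{\lVert#1\rVert}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}

\title[The DtN-operator of the $1$-Laplacian]{The Dirichlet-to-Neumann operator of the $1$-Laplacian on sets of finite perimeter:\\ contact angles and extinction times}
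\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hauer and Maz\'on proved that, on a bounded $C^1$-domain, the Dirichlet-to-Neumann operator $\Lambda$ of the $1$-Laplacian is a possibly multi-valued, $m$-completely accretive sub-differential operator in $L^1$. We extend this theorem to every bounded set of finite perimeter and identify the values of $\Lambda$. Outside the plateaus of the datum $h$, the function $\Lambda h$ is unique, and a pointwise formula expresses it as the cosine of the angle at which the level sets of any solution meet the boundary. We determine exactly the set on which uniqueness fails. We also settle the extinction conjecture of Hauer and Maz\'on. On a Lipschitz domain, a trajectory reaches its mean value in finite time if and only if its initial datum is bounded. The optimal bound for the extinction time is half the oscillation of the datum times the best constant in the Poincar\'e trace inequality.
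\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main Results}

This paper is concerned with the \emph{Dirichlet-to-Neumann operator}
\[
\Lambda : h\mapsto \frac{Du}{|Du|}\cdot\nu ,
\]
where $\nu$ is the outer unit normal of a set $\Omega\subseteq\R^d$, $d\ge2$, and $u$ solves
\begin{equation}\label{eq:DP}
-\divi\Big(\frac{Du}{|Du|}\Big)=0\quad\text{in }\Omega,\qquad u=h\quad\text{on the boundary.}
\end{equation}
Hauer and Maz\'on~\cite{HM} constructed $\Lambda$ on bounded $C^1$-domains. The quotient $Du/|Du|$ has to be replaced by a vector field that $u$ does not determine, so $\Lambda h$ is a set of functions. We remove the smoothness assumption, determine where these functions agree and what their common value is, and answer the conjecture in~\cite[Section~1]{HM} on finite time extinction.

Throughout, \emph{$\Omega$ is a bounded set of finite perimeter and positive measure}, identified with the set of its points of density one. We write $\Gamma$ for its reduced boundary, $\sigma=\cH^{d-1}\res\Gamma$, and $L^q=L^q(\Gamma,\sigma)$. The space $BV_\Omega$ consists of all $u\in BV(\R^d)$ vanishing a.e.\ outside $\Omega$. Each such $u$ has an inner trace $\Tr u\in L^1$.

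Let $\cZ$ be the set of all $\z\in L^\infty(\Omega;\R^d)$ with $\norm{\z}_\infty\le1$ for which there is a function $[\z,\nu]\in L^1$ such that
\begin{equation}\label{eq:normal}
\int_\Omega\z\cdot\nabla\xi\dd y=\int_\Gamma[\z,\nu]\,\xi\dd\sigma\qquad\text{for all }\xi\in C_c^\infty(\R^d).
\end{equation}
We extend $\z$ by zero and, for $u\in BV_\Omega$, define
\[
(\z,Du):=\divi(u\z)+[\z,\nu]\,(\Tr u)\,\sigma\qquad\text{in }\mathcal D'(\R^d).
\]

\begin{definition}\label{def:sol}
Let $h\in L^1$. A function $u\in BV_\Omega$ is a \emph{weak solution} of~\eqref{eq:DP} if, for some $\z\in\cZ$,
\begin{equation}\label{eq:sol}
(\z,Du)=|Du|\res\Omega\qquad\text{and}\qquad[\z,\nu]\in\sign(h-\Tr u)\quad\sigma\text{-a.e.},
\end{equation}
where $\sign(0)=[-1,1]$. We denote by $\Lambda h$ the set of all functions $[\z,\nu]$ arising from such pairs $(u,\z)$.
\end{definition}

On a Lipschitz domain, $BV_\Omega=BV(\Omega)$, the set $\cZ$ contains all divergence-free fields of norm at most one, and $[\z,\nu]$ and $(\z,Du)$ are the weak trace and the pairing of Anzellotti~\cite{Anz}. Hence $\Lambda$ is then the operator of~\cite{HM}. Our first result extends \cite[Theorem~1.3]{HM}, the main theorem of that paper.

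\begin{theorem}\label{thm:1}
For every bounded set $\Omega$ of finite perimeter, the following statements hold.
\begin{enumerate}[(1.)]
\item $D(\Lambda)=L^1$, and $\Lambda$ is $m$-completely accretive in $L^q$ for $1\le q\le\infty$.
\item If $\tau:\R\to\R$ is non-decreasing and $h,\tau\circ h\in L^1$, then $\Lambda h\subseteq\Lambda(\tau\circ h)$, with equality if $\tau$ is strictly increasing. In particular, $\Lambda$ is homogeneous of order zero.
\item $\Lambda$ is closed in $L^1\times(L^\infty,\text{weak}^*)$.
\item $\Lambda$ is the sub-differential $\partial\varphi\subseteq L^1\times L^\infty$ of the continuous seminorm
\[
\varphi(h):=\min_{u\in BV_\Omega}\Phi_h(u),\qquad\Phi_h(u):=|Du|(\Omega)+\norm{h-\Tr u}_1,
\]
and $\varphi(h)=\int_\Gamma gh\dd\sigma$ for every $g\in\Lambda h$.
\end{enumerate}
\end{theorem}

Our second and principal result describes the values of $\Lambda$. Given $h\in L^1$, a weak solution $u$ and $s\in\R$, we set
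\[
A_s=\{h>s\},\qquad E_s=\Omega\cap\{u>s\},\qquad
\mu_s=D\one_{E_s}\res\Omega+(\one_{A_s}-\Tr\one_{E_s})\,\nu\,\sigma .
\]
Thus $\mu_s$ is the oriented level surface of $u$ at height $s$, including the part that lies on $\Gamma$. A \emph{plateau} of $h$ is a set $\{h=s\}$ of positive measure, and $Q(h)$ denotes the union of the at most countably many plateaus. We need two more subsets of $\Gamma$:
\begin{itemize}
\item the \emph{non-uniqueness set} $N(h)$, the essential union of the sets $\{g_1\ne g_2\}$ with $g_1,g_2\in\Lambda h$;
\item the \emph{detachment set} $\cR(h)$, the essential union of the sets $\{\Tr v\ne h\}$, where $v$ runs through the weak solutions with datum $h$.
\end{itemize}

\begin{theorem}\label{thm:2}
Let $h\in L^1$, let $u$ be any weak solution of~\eqref{eq:DP}, and let $\z\in\cZ$ be any field with $g:=[\z,\nu]\in\Lambda h$.
\begin{enumerate}[(1.)]
\item \emph{(Contact angle formula)} For $\sigma$-a.e.\ $x\in\Gamma\setminus Q(h)$,
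\begin{equation}\label{eq:young}
g(x)=\lim_{r\to0}\frac{\nu(x)\cdot\mu_{s(r)}(B_r(x))}{|\mu_{s(r)}|(B_r(x))},
\end{equation}
where $s(r)$ is any median of $h$ on $\Gamma\cap B_r(x)$.
\item \emph{(Strong trace)} For $\sigma$-a.e.\ $x\in\Gamma\setminus Q(h)$ with $|g(x)|<1$,
\[
\lim_{r\to0}\ \min_{|n|=1,\ n\cdot\nu(x)=g(x)}\ r^{-d}\int_{\Omega\cap B_r(x)}|\z-n|\dd y=0 .
\]
\item \emph{(Non-uniqueness set)} Up to a null set,
\[
N(h)=\bigcup_{s\,:\,\sigma(\{h=s\})>0}\{h=s\}\setminus\big(\cR(\one_{\{h>s\}})\cup\cR(\one_{\{h\ge s\}})\big).
\]
\end{enumerate}
\end{theorem}

The stability result of~\cite{HM} gives convergence of the co-normal derivatives along a subsequence. We can now say where the whole sequence converges.

\begin{corollary}\label{cor:stab}
Let $h_k\to h$ in $L^1$, $g_k\in\Lambda h_k$ and $g\in\Lambda h$. Then $g_k\to g$ weakly$^*$ in $L^\infty(\Gamma\setminus N(h))$. If $h$ has no plateau, then $\Lambda h$ is a single function and $\varphi$ is G\^ateaux differentiable at $h$.
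\end{corollary}

We turn to the semigroup $\{e^{-t\Lambda}\}_{t\ge0}$. Let $\overline h$ be the mean value of $h$ on $\Gamma$, let $\osc h=\operatorname{ess\,sup}h-\operatorname{ess\,inf}h$, and let
\[
T(h_0)=\inf\{t\ge0\mid e^{-t\Lambda}h_0=\overline{h_0}\}\in[0,\infty]
\]
be the \emph{extinction time}. Hauer and Maz\'on conjectured that $T(h_0)<\infty$ for all $h_0\in L^q$ if $q$ is large enough. Let $C_\Omega\in(0,\infty]$ be the best constant in
\begin{equation}\label{eq:poincare}
\norm{\Tr u-\overline{\Tr u}}_1\le C_\Omega\,|Du|(\Omega),\qquad u\in BV_\Omega .
\end{equation}
It is finite on every bounded Lipschitz domain; see~\cite{CFNT}.

\begin{theorem}\label{thm:3}
\begin{enumerate}[(1.)]
\item If $C_\Omega<\infty$, then $T(h_0)<\infty$ if and only if $h_0\in L^\infty$, and
\begin{equation}\label{eq:T}
\norm{h_0-\overline{h_0}}_\infty\le T(h_0)\le\tfrac12C_\Omega\osc h_0 .
\end{equation}
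The constant $\frac12C_\Omega$ is optimal for every $\Omega$.
\item If $C_\Omega<\infty$, $1\le q\le\infty$, $h_0\in L^q$ and $\overline{h_0}=0$, then for all $t\ge0$,
\[
\norm{(|h_0|-t)^+}_q\le\norm{e^{-t\Lambda}h_0}_q\le2\,\norm{(|h_0|-t/C_\Omega)^+}_q .
\]
\item If $C_\Omega=\infty$, then $T(h_0)=\infty$ for some $h_0\in L^\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item The conjecture is therefore false for every finite $q$ and true for $q=\infty$. For unbounded data, the tail of $h_0$ dictates the rate of decay.
\item Let $\omega_d$ be the volume of the unit ball. For a ball, $C_\Omega=2$ if $d=2$ and $C_\Omega=d\omega_d/(2\omega_{d-1})$ if $d\ge3$ \cite[Theorem~1.2]{Ci}. So the sharp bound for the disc and the three-dimensional ball is $T(h_0)\le\osc h_0$. By~\cite[Theorem~1.2]{CFNT}, balls minimize $\sup_{h_0}T(h_0)/\osc h_0$ among Lipschitz domains, and they are the only minimizers if $d\ge3$.
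\item Our setting does not see sets of Lebesgue measure zero. In particular, a crack in an open set carries no boundary data.
\end{enumerate}
\end{remark}

We close this section with comments on earlier work and on the proofs. On Lipschitz domains, the notion of weak solution and its equivalence with minimizing $\Phi_h$ are due to Maz\'on, Rossi and Segura de Le\'on~\cite{MRS}. Moradifam~\cite{Mo} obtained the vector field by convex duality. A dynamical boundary condition for the $1$-Laplacian with an absorption term was treated in~\cite{LS}. In~\cite{HM}, the $C^1$-hypothesis enters through a Robin problem and a lower semicontinuity theorem of Modica. Duality makes both unnecessary, and the proof of Theorem~\ref{thm:1} is short.

Most of our work goes into Theorem~\ref{thm:2}. Blow-up methods were used by Chambolle, Goldman and Novaga~\cite{CGN} to study interior Lebesgue points of $\z$, and by Leonardi and Saracco~\cite{LeS} to study normal traces of maximal size. At the boundary, blow-ups of the level sets minimize a capillarity energy, and we rely on the regularity theory of De Philippis and Maggi~\cite{DM}. That theory allows singular points. Using that the level sets are nested, we show that in every dimension all blow-ups are flat at almost every point outside the plateaus. The auxiliary rigidity results of Section~\ref{sec:cap} are related to the Liouville and Bernstein theorems for capillary graphs in~\cite{WWZ,ELZ}.

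Finite time extinction for the total variation flow was proved in~\cite{ACDM}. For one-homogeneous functionals on Hilbert spaces, Bungert, Burger, Chambolle and Novaga~\cite{BBCN} relate extinction to a Poincar\'e inequality and bound the extinction time from below by a dual norm. Our lower bounds use the same idea. Their upper bound would require $\norm{h-\overline h}_2\le C\varphi(h)$, which fails here because $\varphi(h)\le\norm h_1$.

\section{Preliminaries}

\subsection{Functions of bounded variation}
We use the standard theory in~\cite{AFP,Ma}, and write $P(E;U)=|D\one_E|(U)$ and $E^{x,r}=(E-x)/r$. Convergence of sets is meant in $L^1_{\rm loc}(\R^d)$. For $x\in\Gamma$, let $H=\{y\mid y\cdot\nu(x)<0\}$ and $\sigma_H=\cH^{d-1}\res\partial H$. By De Giorgi's theorem, $\Omega^{x,r}\to H$ and $r^{1-d}\sigma(x+r\,\cdot)\to\sigma_H$ weakly$^*$ as $r\to0$. For $u\in BV_\Omega$, \cite[Theorems~3.77 and~3.84]{AFP} give
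\[
\int_{\Omega\cap B_r(x)}|u-\Tr u(x)|\dd y=o(r^d)\quad\text{for $\sigma$-a.e.\ }x,\qquad Du=Du\res\Omega-(\Tr u)\,\nu\,\sigma .
\]
Consequently, the measure $M(u,h):=Du+h\nu\sigma$ satisfies
\begin{equation}\label{eq:M}
|M(u,h)|=|Du|\res\Omega+|h-\Tr u|\,\sigma,\qquad\Phi_h(u)=|M(u,h)|(\R^d).
\end{equation}
Note that $\mu_s=M(\one_{E_s},\one_{A_s})$.

The next lemma is a form of the Gauss--Green formula; compare~\cite{Anz,CD}.

\begin{lemma}\label{lem:green}
Let $\z\in\cZ$, $g=[\z,\nu]$, $u\in BV_\Omega$ and $h\in L^1$. Then $|g|\le1$, and $(\z,Du)$ is a measure with $|(\z,Du)|\le|Du|\res\Omega$. Moreover,
\begin{equation}\label{eq:cal}
\divi(u\z)+gh\,\sigma\le|M(u,h)|,\qquad\text{and hence}\qquad\int_\Gamma gh\dd\sigma\le\Phi_h(u).
\end{equation}
Equality in either inequality is equivalent to~\eqref{eq:sol}.
\end{lemma}

\begin{proof}
Let $x$ be a Lebesgue point of $g$ and $\xi_r=\xi((\cdot-x)/r)$. Inserting $\xi_r$ in~\eqref{eq:normal} and letting $r\to0$ gives $|g(x)\int\xi\dd\sigma_H|\le\int_H|\nabla\xi|\dd y$. Choosing $\xi$ concentrated in a thin layer along $\partial H$, we get $|g(x)|\le1$.

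Suppose that $u$ is bounded. Its mollifications $u_\eps$ by a radial kernel converge $\sigma$-a.e.\ to $\frac12\Tr u$. Inserting $\xi u_\eps$ in~\eqref{eq:normal} shows that $\divi(u\z)+\frac12g(\Tr u)\sigma$ is the distributional limit of $\z\cdot\nabla u_\eps$, and so is a measure dominated by $|Du|$. Hence $(\z,Du)=\mu+f\sigma$ with $|\mu|\le|Du|\res\Omega$ and $f\in L^1$. Since $\mu\perp\sigma$, we have $|\mu|(B_r(x))=o(r^{d-1})$ for $\sigma$-a.e.\ $x$. Also, for $\sigma$-a.e.\ $x$ and $c=\Tr u(x)$, \eqref{eq:normal} gives
\[
\langle(\z,Du),\xi_r\rangle=-\int_\Omega(u-c)\,\z\cdot\nabla\xi_r\dd y+\int_\Gamma g\,(\Tr u-c)\,\xi_r\dd\sigma=o(r^{d-1}).
\]
Thus $f=0$. The bound for general $u$ follows by truncation. Finally, the left side of the first inequality in~\eqref{eq:cal} equals $(\z,Du)+g(h-\Tr u)\sigma$ and has total mass $\int gh\dd\sigma$. Comparison with~\eqref{eq:M} gives the remaining claims.
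\end{proof}

The argument for the inequalities between measures is local. It also applies when $\Omega$ is a half-space and $u$, $h$ are bounded, with $u$ locally of bounded variation.

\subsection{Completely accretive operators}\label{sec:accr}
Following~\cite{BC}, an operator $\Lambda$ is \emph{$m$-completely accretive} in $L^q$ if, for every $\lambda>0$, the resolvent $J_\lambda=(I+\lambda\Lambda)^{-1}$ maps all of $L^q$ into $L^q$ and
\[
\int j(J_\lambda f-J_\lambda\hat f)\dd\sigma\le\int j(f-\hat f)\dd\sigma
\]
for all convex, lower semicontinuous $j:\R\to[0,\infty]$ with $j(0)=0$. It suffices to check this for $j(r)=(\pm r-k)^+$, $k>0$. By the Crandall--Liggett theorem~\cite{CL}, if $D(\Lambda)=L^1$, then $e^{-t\Lambda}h_0=\lim_{k\to\infty}J_{t/k}^kh_0$ exists in $L^1$ and defines a semigroup. It is contractive for every $L^q$-norm.

\subsection{Minimizers of perimeter and of the capillarity energy}\label{sec:min}
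We need three classical facts on sets of least perimeter; see~\cite{Gi,Ma}.
\begin{enumerate}[(P1)]
\item If a set minimizes perimeter near a point $y$ of its boundary and lies, near $y$, in a half-space whose boundary contains $y$, then it equals that half-space near $y$.
\item If perimeter minimizers converge to a half-space near a point $y$ of its boundary, then their boundaries are eventually graphs over that hyperplane in a fixed neighbourhood of $y$.
\item A non-empty perimeter minimizer in $\R^d$ that is contained in a half-space is a half-space.
\end{enumerate}

Now fix a unit vector $\nu$, let $H=\{y\cdot\nu<0\}$, and let $|a|\le1$. A set $F\subseteq H$ of locally finite perimeter is an \emph{$a$-minimizer} if, for each $R>0$, it minimizes
\[
P(F';H\cap B_R)-a\int_{B_R}\Tr\one_{F'}\dd\sigma_H
\]
among all $F'\subseteq H$ with $F\triangle F'\Subset B_R$. Then $H\setminus F$ is a $(-a)$-minimizer. We denote by $\Sigma_F\subseteq\overline H$ the support of $|D\one_F|\res H$. For $|a|<1$, we call
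\[
W_{n,t}=\{y\in H\mid y\cdot n>t\},\qquad|n|=1,\quad n\cdot\nu=a,\quad t\in\R,
\]
a \emph{wedge}, and write $\cW_a$ for the compact family of wedges with $t=0$.

By the divergence theorem, $a$-minimizers are minimizers in the sense of~\cite{DM} for the elliptic integrand $\eta\mapsto|\eta|+a\,\eta\cdot\nu$. The following statements are the density estimates and the compactness theorem of~\cite[Section~2]{DM}, the partial regularity theorem \cite[Theorem~1.10]{DM}, and the $\eps$-regularity theorem \cite[Theorem~3.1]{DM} in sequential form.

\begin{proposition}[\cite{DM}]\label{prop:DM}
Let $|a|<1$, and let $F$ and $F_j$ be $a$-minimizers.
\begin{enumerate}[(i)]
\item There is $c=c(a,d)>0$ such that if $G\in\{F,H\setminus F\}$ and $|G\cap B_r(y)|>0$ for all $r>0$, then $|G\cap B_r(y)|\ge cr^d$ for all $r>0$.
\item A subsequence of $(F_j)$ converges to an $a$-minimizer. If $F_j\to F$ and $\Sigma_{F_j}\ni y_j\to y$, then $y\in\Sigma_F$.
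\item The trace of $F$ is a set of locally finite perimeter in $\partial H$ with boundary $\Sigma_F\cap\partial H$. Moreover, $\cH^{d-2}$-a.e.\ $y\in\Sigma_F\cap\partial H$ is \emph{regular}: near $y$, $\Sigma_F$ is a $C^1$-hypersurface with boundary, and $F^{y,\rho}$ converges to an element of $\cW_a$ as $\rho\to0$. In particular, regular points exist if $\Tr\one_F$ is not constant.
\item If $F_j\to W\in\cW_a$, then there are $\rho,C>0$ such that, for large $j$, the inner normal $n_j$ of $F_j$ satisfies $|n_j(p)-n_j(q)|\le C|p-q|^{1/2}$ on $\partial^*F_j\cap H\cap B_\rho$.
\end{enumerate}
\end{proposition}

\section{The Dirichlet problem on a set of finite perimeter}

We set $K=\{[\z,\nu]\mid\z\in\cZ\}$ and $m(A)=\varphi(\one_A)$ for measurable $A\subseteq\Gamma$. Clearly $\varphi(h)=\inf\Phi_h$ defines a seminorm with $\varphi(h)\le\norm h_1$ and $\varphi(1)=0$. Hence $m(A)=m(\Gamma\setminus A)$. By~\eqref{eq:normal}, the elements of $K$ have mean value zero.

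\begin{proposition}\label{prop:dual}
\begin{enumerate}[(1.)]
\item If $h_k\to h$ weakly in $L^1$ and $\Phi_{h_k}(u_k)$ is bounded, then along a subsequence $u_k\to u\in BV_\Omega$ in $L^1(\R^d)$ and $\Phi_h(u)\le\liminf\Phi_{h_k}(u_k)$. In particular, $\Phi_h$ has a minimizer.
\item A function $g\in L^\infty$ belongs to $K$ if and only if
\begin{equation}\label{eq:K}
\int_\Gamma g\,\xi\dd\sigma\le\int_\Omega|\nabla\xi|\dd y\qquad\text{for all }\xi\in C_c^\infty(\R^d).
\end{equation}
Moreover, $K=\partial\varphi(0)$. Thus $K$ is convex and weakly$^*$ compact, and $\varphi(h)=\max_{g\in K}\int gh\dd\sigma$.
\item A pair $(u,\z)\in BV_\Omega\times\cZ$ satisfies~\eqref{eq:sol} if and only if $\Phi_h(u)=\varphi(h)$ and $\int[\z,\nu]h\dd\sigma=\varphi(h)$. Consequently,
\begin{equation}\label{eq:Lambda}
\Lambda h=\Big\{g\in K\ \Big|\ \int_\Gamma gh\dd\sigma=\varphi(h)\Big\}=\partial\varphi(h)\neq\emptyset .
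\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(1.) We have $|Du_k|(\R^d)\le\Phi_{h_k}(u_k)+\norm{h_k}_1$, and $\Omega$ is bounded. So a subsequence converges in $L^1(\R^d)$ to some $u\in BV_\Omega$. Then $M(u_k,h_k)\to M(u,h)$ weakly$^*$, and the claim follows from~\eqref{eq:M}.

(2.) By~\eqref{eq:cal}, $K\subseteq\partial\varphi(0)$. Every $g\in\partial\varphi(0)$ satisfies~\eqref{eq:K}, because $\varphi(\xi)\le\Phi_\xi(\xi\one_\Omega)$. If $g$ satisfies~\eqref{eq:K}, then $\nabla\xi|_\Omega\mapsto\int g\xi\dd\sigma$ is a well-defined functional of norm at most one on a subspace of $L^1(\Omega;\R^d)$. The Hahn--Banach theorem provides $\z\in\cZ$ with $[\z,\nu]=g$. The remaining assertions hold for every continuous seminorm.

(3.) By Lemma~\ref{lem:green}, \eqref{eq:sol} holds exactly when both inequalities in $\int[\z,\nu]h\dd\sigma\le\varphi(h)\le\Phi_h(u)$ are equalities.
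\end{proof}

\begin{proposition}\label{prop:level}
Let $h\in L^1$. Then $\varphi(h)=\int_\R m(A_s)\dd s$. A function $g\in K$ belongs to $\Lambda h$ if and only if
\begin{equation}\label{eq:tight}
\int_{A_s}g\dd\sigma=m(A_s)\qquad\text{for all }s\in\R,
\end{equation}
and then the same identity holds for the sets $\{h\ge s\}$. If $u$ is a weak solution, $\z\in\cZ$ and $g=[\z,\nu]\in\Lambda h$, then for every $s\in\R$, $\one_{E_s}$ is a weak solution with datum $\one_{A_s}$, and
\begin{equation}\label{eq:level}
|\mu_s|=\divi(\one_{E_s}\z)+g\one_{A_s}\sigma .
\end{equation}
\end{proposition}

\begin{proof}
For all but countably many $s$, the trace of $\one_{E_s}$ is $\one_{\{\Tr u>s\}}$. The coarea formula and the layer cake formula therefore give, for every $g\in K$,
\[
\varphi(h)=\Phi_h(u)=\int_\R\Phi_{\one_{A_s}}(\one_{E_s})\dd s\ge\int_\R m(A_s)\dd s\ge\int_\R\int_{A_s}g\dd\sigma\dd s=\int_\Gamma gh\dd\sigma .
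\]
The last step uses $\overline g=0$. If $g\in\Lambda h$, equality holds throughout. This proves the formula for $\varphi$ and shows that $\Phi_{\one_{A_s}}(\one_{E_s})=m(A_s)=\int_{A_s}g\dd\sigma$ for a.e.\ $s$. Approximating $s$ from above and using Proposition~\ref{prop:dual}(1.), we obtain these identities for every $s$. Now~\eqref{eq:level} follows from Lemma~\ref{lem:green}. Approximation from below gives~\eqref{eq:tight} for $\{h\ge s\}$. Conversely, integrating~\eqref{eq:tight} in $s$ gives $\int gh\dd\sigma=\varphi(h)$.
\end{proof}

\section{A capillarity problem in the half-space}\label{sec:cap}

In this section, $H$, $\nu$ and $a\in(-1,1)$ are fixed. We begin with a strong maximum principle that assumes no regularity at the touching point. The first step is a Hopf-type barrier argument, as in~\cite{SW}. The second uses half-hyperplanes rotating about an edge, in the spirit of~\cite{Ha} and~\cite[Section~5]{DM}.

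\begin{lemma}\label{lem:max}
Let $F$ be an $a$-minimizer with $0\in\Sigma_F$, and let $W\in\cW_a$. If $F\subseteq W$ or $F\supseteq W$, then $F=W$.
\end{lemma}

\begin{proof}
Passing to complements in $H$ if necessary, we may assume $F\subseteq W=W_{n,0}$. Let $\Pi=\{y\in H\mid y\cdot n=0\}$.

\emph{Step 1: $\Pi\subseteq\Sigma_F$.} Otherwise, there are $p\in\Pi$ and $0<\rho<|p|/2$ with $|F\cap B_{2\rho}(p)|=0$. Fix $R>|p|$, write $y'=y-(y\cdot n)n$, and define
\[
\phi(y)=|y'-p|^{-d}-R^{-d},\qquad\psi(y)=y\cdot n-\eps\phi(y),\qquad Z=\frac{\nabla\psi}{|\nabla\psi|}.
\]
Let $V=\{\psi<0,\ |y'-p|>\rho\}$ and $D=F\cap V$. On $D$ we have $0<y\cdot n<\eps\phi$. Hence, for small $\eps>0$ and up to a null set, $D$ lies in
\[
U=\{\tfrac32\rho\le|y'-p|\le R,\ 0\le y\cdot n\le\eps\rho^{-d}\}.
\]
On $U$ we have $Z=n-\eps\nabla\phi+O(\eps^2)$ in $C^1$ and $\Delta\phi=3d\,|y'-p|^{-d-2}$. On $U\cap\partial H$ we have $(y'-p)\cdot\nu=|p\cdot\nu|+O(\eps)$, so $-\nabla\phi\cdot\nu$ has a positive lower bound there. Thus, for small $\eps$,
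\[
\divi Z<0\quad\text{on }U,\qquad Z\cdot\nu>a\quad\text{on }U\cap\partial H .
\]
Discarding countably many $\eps$, we may assume $\cH^{d-1}(\partial^*F\cap\partial V)=0$. Then $\partial^*D$ consists of $S_1=\partial^*F\cap H\cap V$, a set $S_2\subseteq H\cap\{\psi=0\}$ on which the outer normal is $Z$, and a set $S_3\subseteq\partial H$. Comparing $F$ with $F\setminus D$ gives
\[
\cH^{d-1}(S_1)-a\,\cH^{d-1}(S_3)\le\cH^{d-1}(S_2).
\]
By the divergence theorem,
\[
\int_D\divi Z\dd y\ge-\cH^{d-1}(S_1)+\cH^{d-1}(S_2)+a\,\cH^{d-1}(S_3)\ge0 .
\]
So $|D|=0$. Since $V$ is a neighbourhood of $0$, this contradicts $0\in\Sigma_F$.

\emph{Step 2.} Let $\mathcal C$ be the class of $a$-minimizers $G\subseteq W$ with $\Pi\subseteq\Sigma_G$. We show that $\mathcal C=\{W\}$. The class $\mathcal C$ is compact by Proposition~\ref{prop:DM}(ii). It is invariant under dilations and under translations along the edge $L=\overline\Pi\cap\partial H$. Let $\vartheta\in(0,\pi)$ be the polar angle about $L$ in $H$ for which $W=\{0<\vartheta<\alpha\}$ and $\Pi=\{\vartheta=\alpha\}$.

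Suppose $\mathcal C\ne\{W\}$. Let $\beta\in(0,\alpha]$ be the supremum of $\vartheta(y)$ over all $G\in\mathcal C$ and all density points $y$ of $W\setminus G$. Choose a maximizing sequence $(G_j,y_j)$. By invariance and compactness, we may assume that $|y_j|=1$, $y_j\perp L$, $y_j\to y$ and $G_j\to G\in\mathcal C$. Then $y\in H$ and $\vartheta(y)=\beta$.

If $\beta=\alpha$, then $G=W$ near $y$ by (P1). By (P2), for large $j$, $\Sigma_{G_j}$ is a graph over $\Pi$ in a fixed neighbourhood of $y$. It contains $\Pi$, so $G_j=W$ in that neighbourhood. This contradicts the choice of $y_j$.

If $\beta<\alpha$, then $G\supseteq\{\beta<\vartheta<\alpha\}$. Proposition~\ref{prop:DM}(i), applied to $H\setminus G_j$ at $y_j$, then shows that $y\in\Sigma_G$. By (P1) for $H\setminus G$, the closed set $\Sigma_G\cap\{\vartheta=\beta\}$ is also open in the connected set $\{\vartheta=\beta\}$. Hence $\Sigma_G$ contains the two half-hyperplanes $\{\vartheta=\beta\}$ and $\Pi$. For $x\in L$, every blow-up of $G$ at $x$ then has both of them in its boundary, so $x$ is not regular. As $\cH^{d-2}(L)>0$, this contradicts Proposition~\ref{prop:DM}(iii).
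\end{proof}

For measurable $F\subseteq\R^d$, we set
\[
w(F)=\int_Fe^{-|y|}\dd y,\qquad\delta(F)=\min_{W\in\cW_a}\min\{w(F\setminus W),\,w(W\setminus F)\}.
\]
The quantity $\delta(F)$ measures how far $F$ is from lying on one side of a wedge. It is continuous under convergence of sets.

\begin{proposition}\label{prop:liouville}
There is $\eps_0=\eps_0(a,d)>0$ such that every $a$-minimizer $F\neq\emptyset,H$ with $\delta(F/R)\le\eps_0$ for all $R\ge1$ is a wedge.
\end{proposition}

\begin{proof}
First suppose that the inner normal of $F$ is a constant $n$ on $\partial^*F\cap H$. Then $F=H\cap\{y\cdot n>t\}$. Proposition~\ref{prop:DM}(i) excludes slabs, so $n\ne\pm\nu$, and (iii) gives $n\cdot\nu=a$. Thus $F$ is a wedge.

If the proposition fails, there are therefore $a$-minimizers $F_j$ with $\delta(F_j/R)\le1/j$ for all $R\ge1$, and points $p_j,q_j\in\partial^*F_j\cap H$ at which the inner normal $n_j$ takes different values. Choose $R_j\ge1$ so large that
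\begin{equation}\label{eq:holder}
|p_j|+|q_j|\le R_j/j,\qquad|n_j(p_j)-n_j(q_j)|>j\,\big(|p_j-q_j|/R_j\big)^{1/2}.
\end{equation}
A subsequence of $F_j/R_j$ converges to an $a$-minimizer $G$ with $0\in\Sigma_G$ and $\delta(G)=0$. By Lemma~\ref{lem:max}, $G\in\cW_a$. Now~\eqref{eq:holder} contradicts Proposition~\ref{prop:DM}(iv).
\end{proof}

\section{Proofs of the main results}

\subsection{The Dirichlet-to-Neumann operator in $L^1$}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Statement (4.) and the identity $D(\Lambda)=L^1$ are contained in Proposition~\ref{prop:dual}. Statement (3.) follows from~\eqref{eq:Lambda}, because $(h,g)\mapsto\int gh\dd\sigma$ is continuous on $L^1\times(K,\text{weak}^*)$.

Each super-level set of $\tau\circ h$ is $\emptyset$, $\Gamma$, or of the form $\{h>s\}$ or $\{h\ge s\}$. If $\tau$ is strictly increasing, then also $\{h>s\}=\{\tau\circ h>\tau(s)\}$. So (2.) follows from Proposition~\ref{prop:level}.

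It remains to prove (1.). Given $f\in L^q$ and $\lambda>0$, let $g$ minimize the weakly$^*$ lower semicontinuous functional $\frac\lambda2\norm g_2^2-\int fg\dd\sigma$ on $K$. Put $h=f-\lambda g\in L^q$. Minimality means that $\int g'h\dd\sigma\le\int gh\dd\sigma$ for all $g'\in K$. Thus $g\in\Lambda h$, which is the range condition.

Next, we have $|D(u\vee v)|+|D(u\wedge v)|\le|Du|+|Dv|$ as measures, and
\[
|b\vee c-b'\vee c'|+|b\wedge c-b'\wedge c'|\le|b-b'|+|c-c'|
\]
for real numbers. Hence $\varphi(h\vee\hat h)+\varphi(h\wedge\hat h)\le\varphi(h)+\varphi(\hat h)$. For $g\in\Lambda h$ and $\hat g\in\Lambda\hat h$, it follows that
\[
\int g\,(h\wedge\hat h)\dd\sigma+\int\hat g\,(h\vee\hat h)\dd\sigma\le\int gh\dd\sigma+\int\hat g\hat h\dd\sigma,
\]
that is, $\int(g-\hat g)(h-\hat h)^+\dd\sigma\ge0$. If $h+\lambda g\le\hat h+\lambda\hat g$, then $(h-\hat h)^+\le2\lambda$, and multiplying the inequality by $(h-\hat h)^+$ and integrating gives $h\le\hat h$. So $J_\lambda$ is single-valued and order preserving. It also preserves integrals and commutes with the addition of constants.

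We conclude as in~\cite{CT}. For $k\in\R$ and $f^*=f\vee(\hat f+k)$,
\[
\int(J_\lambda f-J_\lambda\hat f-k)^+\dd\sigma\le\int(J_\lambda f^*-J_\lambda\hat f-k)\dd\sigma=\int(f-\hat f-k)^+\dd\sigma .
\]
The same holds with $f$ and $\hat f$ exchanged. By Section~\ref{sec:accr}, this proves (1.).
\end{proof}

\subsection{The contact angle formula}
Let $h$, $u$, $\z$ and $g$ be as in Theorem~\ref{thm:2}. We call $x\in\Gamma\setminus Q(h)$ \emph{good} if it is a Lebesgue point of $g$, $\nu$ and $\one_{Q(h)}$ with respect to $\sigma$. Almost every point of $\Gamma\setminus Q(h)$ is good. At a good point we use the notation of Sections~\ref{sec:min} and~\ref{sec:cap} with $\nu=\nu(x)$ and $a=g(x)$.

\begin{lemma}\label{lem:blowup}
Let $x$ be good, $r_k\downarrow0$ and $s_k\in\R$. Along a subsequence, $E_{s_k}^{x,r_k}\to F$ and, in the weak$^*$ sense,
\[
\z(x+r_k\,\cdot)\to\zeta,\qquad r_k^{1-d}(\one_{A_{s_k}}\sigma)(x+r_k\,\cdot)\to\theta\,\sigma_H,
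\]
where $0\le\theta\le1$. These limits have the following properties.
\begin{enumerate}[(1.)]
\item The measures $M_k=r_k^{1-d}\mu_{s_k}(x+r_k\,\cdot)$ and $M=D\one_F+\theta\,\nu(x)\,\sigma_H$ satisfy $M_k\to M$ and $|M_k|\to|M|$ weakly$^*$.
\item $F$ is an $a$-minimizer and $a\in\sign(\theta-\Tr\one_F)$. In $H$, one has $\divi\zeta=0$ and $\divi(\one_F\zeta)=|D\one_F|$.
\item If $\kappa\in(0,1)$, $R>0$, and each $s_k$ satisfies
\[
\sigma(\{h>s_k\}\cap B_{Rr_k}(x))\le\kappa\,\sigma(B_{Rr_k}(x))\le\sigma(\{h\ge s_k\}\cap B_{Rr_k}(x)),
\]
then $\theta$ has mean value $\kappa$ on $\partial H\cap B_R$.
\end{enumerate}
\end{lemma}

We call $F$ a \emph{blow-up} along $(r_k)$. We call it a \emph{median blow-up} if the levels are chosen as in (3.) with $\kappa=\frac12$ and $R=1$. If $|a|<1$, then (2.) gives $\theta=\Tr\one_F$.

\begin{proof}
Let $F_k$, $A_k$, $\z_k$, $g_k$ and $\sigma_k$ denote the rescaled objects. By~\eqref{eq:level},
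\begin{equation}\label{eq:rescaled}
\int\xi\dd|M_k|=-\int_{F_k}\z_k\cdot\nabla\xi\dd y+\int_{A_k}g_k\,\xi\dd\sigma_k,\qquad\xi\in C_c^\infty(\R^d).
\end{equation}
So $|M_k|$ and $|D\one_{F_k}|\le|M_k|+\sigma_k$ are locally bounded, and the three limits exist along a subsequence. Both $\one_F$ and $\zeta$ vanish outside $H$. Since $x$ is good, $M_k\to M$, and~\eqref{eq:normal} shows that $\zeta$ is divergence-free in $H$ with constant normal trace $a$.

By~\eqref{eq:rescaled}, $|M_k|$ converges to $\lambda:=\divi(\one_F\zeta)+a\theta\sigma_H$. Lower semicontinuity gives $|M|\le\lambda$, and Lemma~\ref{lem:green} in $H$ gives $\lambda\le|M|$. This proves (1.). The equality case of that lemma yields $(\zeta,D\one_F)=|D\one_F|\res H$ and $a\in\sign(\theta-\Tr\one_F)$. If $F'\subseteq H$ is a competitor in $B_R$ and $v=\one_{F'}-\one_F$, then
\[
a\int\Tr v\dd\sigma_H=(\zeta,Dv)(B_R)\le P(F';H\cap B_R)-P(F;H\cap B_R).
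\]
This proves (2.). Statement (3.) holds because
\[
\sigma(\{h=s_k\}\cap B_{Rr_k}(x))\le\sigma(Q(h)\cap B_{Rr_k}(x))=o(r_k^{d-1}).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:flat}
For $\sigma$-a.e.\ good point $x$ with $|g(x)|<1$, every blow-up at $x$ is $\emptyset$, $H$ or a wedge, and every median blow-up belongs to $\cW_a$.
\end{proposition}

\begin{proof}
Let $G$ be the set of good points with $|g|<1$. For $x\in G$, write $\cW(x)$ for the family $\cW_a$ determined by $\nu(x)$ and $g(x)$, and define
\[
e(x,r)=\inf\big\{w(E_s^{x,r}\triangle W)\ \big|\ s\in\R,\ W\in\cW(x)\big\}.
\]
Since $W$ is a cone,
\[
w(E_s^{x,r}\triangle W)=r^{-d}\int_{E_s\triangle(x+W)}e^{-|y-x|/r}\dd y .
\]
This expression is continuous in $(x,r,W)$, uniformly in $s$. Hence $e$ is measurable in $x$ and continuous in $r$. Moreover, $r^de(x,r)$ is non-decreasing in $r$.

\emph{Step 1: $\liminf_{r\to0}e(x,r)=0$ for a.e.\ $x\in G$.} Otherwise, for some $\eta>0$, the set
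\[
S=\{x\in G\mid e(x,r)\ge\eta\text{ for all }r<\eta\}
\]
has positive measure. Let $x\in S$ be a density point of $S$, and let $F=\lim E_{s_k}^{x,r_k}$ be a median blow-up. The function $\Tr\one_F=\theta$ takes only the values $0$ and $1$ and has mean value $\frac12$ on $\partial H\cap B_1$, so it is not constant. By Proposition~\ref{prop:DM}(iii), there are $y\in\partial H$, $\rho>0$ and $W\in\cW(x)$ with $w(F^{y,\rho}\triangle W)<\eta$.

For each fixed $\gamma>0$, the measure $\sigma(B_{\gamma r_k}(x+r_ky))$ is of order $r_k^{d-1}$. As $x$ is a density point of $S$ and a Lebesgue point of $g$ and $\nu$, we can choose $x_k\in S$ with
\[
(x_k-x)/r_k\to y,\qquad g(x_k)\to g(x),\qquad\nu(x_k)\to\nu(x).
\]
Then $E_{s_k}^{x_k,\rho r_k}\to F^{y,\rho}$, and $W$ is a limit of elements of $\cW(x_k)$. So $e(x_k,\rho r_k)<\eta$ for large $k$, which contradicts $x_k\in S$.

\emph{Step 2.} Fix $x\in G$, and let $\eps_0=\eps_0(g(x),d)$ be given by Proposition~\ref{prop:liouville}. Suppose that $r_k\downarrow0$ satisfies
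\begin{equation}\label{eq:scales}
\limsup_{k\to\infty}e(x,Rr_k)\le\eps_0\qquad\text{for all }R\ge1 .
\end{equation}
We claim that the blow-ups along $(r_k)$ have the asserted form. Any two sets $E_s$, $E_{s'}$ are ordered by inclusion, so $\delta(E_s^{x,r})\le e(x,r)$ for \emph{every} $s$. Therefore each blow-up $F$ along $(r_k)$ satisfies $\delta(F/R)\le\eps_0$ for all $R\ge1$. By Proposition~\ref{prop:liouville}, $F$ is $\emptyset$, $H$ or a wedge $W_{n,t}$. The trace of a median blow-up fills half of $\partial H\cap B_1$, so it is a wedge with $t=0$.

\emph{Step 3.} Let $x\in G$ be such that $e(x,R_k)\to0$ for some $R_k\downarrow0$. We show that $e(x,r)\le\eps_0$ for all small $r$. If not, then for large $k$ there is a largest $r_k<R_k$ with $e(x,r_k)=\eps_0$, and $e(x,\cdot)\le\eps_0$ on $[r_k,R_k]$. From $\eps_0\le(R_k/r_k)^de(x,R_k)$ we get $R_k/r_k\to\infty$. Thus~\eqref{eq:scales} holds, and by Step~2 a median blow-up along $(r_k)$ belongs to $\cW(x)$. Hence $e(x,r_k)\to0$ along a subsequence, a contradiction.

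By Steps 1 and 3, for a.e.\ $x\in G$, condition~\eqref{eq:scales} holds for every sequence $r_k\downarrow0$. Step~2 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}(1.) and (2.)]
Let $x$ be a good point outside the null set of Proposition~\ref{prop:flat}. It suffices to show that every sequence $r_k\downarrow0$ has a subsequence along which the claimed limits hold. Let $F$, $\theta$, $\zeta$ and $M$ belong to a median blow-up along $(r_k)$.

(1.) If $|a|<1$, then $F=W_{n,0}$ with $n\cdot\nu(x)=a$, and $M=n\,\cH^{d-1}\res(H\cap n^\perp)$.

If $a=-1$, then $F$ locally minimizes the full perimeter among subsets of $H$. For any $F'$ with $F'\triangle F\Subset B_R$,
\[
P(F'\cap H;B_R)\le P(F';B_R)+P(H;B_R)-P(F'\cup H;B_R)\le P(F';B_R).
\]
So $F$ is a perimeter minimizer in $\R^d$. Since $\Tr\one_F\ge\theta\not\equiv0$, (P3) gives $F=H$. Hence $M=(\theta-1)\,\nu(x)\,\sigma_H$. If $a=1$, the same argument applied to $H\setminus F$ gives $F=\emptyset$ and $M=\theta\,\nu(x)\,\sigma_H$.

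In all three cases, $\nu(x)\cdot M=a|M|$, $|M|(B_1)>0$ and $|M|(\partial B_1)=0$. Lemma~\ref{lem:blowup}(1.) yields $\nu(x)\cdot M_k(B_1)/|M_k|(B_1)\to a$, which is~\eqref{eq:young}.

(2.) Let $|a|<1$ and $F=W_{n,0}$. Given $t\in\R$, choose $R$ so large that the trace of $W_{n,t}$ fills a fraction $\kappa\in(0,1)$ of $\partial H\cap B_R$. Choose levels as in Lemma~\ref{lem:blowup}(3.). Along a further subsequence, they produce a blow-up which, by Proposition~\ref{prop:flat}, is a wedge $W_{n',t'}$. It contains $F$ or is contained in $F$. Comparing traces gives $n'=n$, and then $t'=t$ by the choice of $\kappa$. The field $\zeta$ is unchanged, so Lemma~\ref{lem:blowup}(2.) gives
\[
-\int_{W_{n,t}}\zeta\cdot\nabla\xi\dd y=\int_{\{y\cdot n=t\}}\xi\dd\cH^{d-1}\qquad\text{for all }t\in\R,\ \xi\in C_c^\infty(H).
\]
Integrating in $t$ over a large interval and using $\divi\zeta=0$, we obtain $\int\xi\,\zeta\cdot n\dd y=\int\xi\dd y$. So $\zeta\cdot n=1$ in $H$. Since $|\z-n|^2\le2(1-\z\cdot n)$, the rescaled fields converge to $n$ in $L^2(H\cap B_1)$. Together with $\Omega^{x,r_k}\to H$, this proves (2.).
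\end{proof}

\subsection{The non-uniqueness set}

\begin{proof}[Proof of Theorem~\ref{thm:2}(3.)]
The right side of~\eqref{eq:young} does not involve $g$. Hence $N(h)\subseteq Q(h)$. Now fix a plateau $\{h=s\}$, and put $A=\{h>s\}$ and $B=\{h\ge s\}$. By Theorem~\ref{thm:1}(2.), $\Lambda h\subseteq\Lambda\one_A\cap\Lambda\one_B$.

Let $v$ be a weak solution with datum $\one_A$. By Proposition~\ref{prop:dual}(3.), every $g\in\Lambda h$ equals $\sign(\one_A-\Tr v)$ on $\{\Tr v\ne\one_A\}$. The same is true for $B$. Thus $N(h)$ is disjoint from $\cR(\one_A)\cup\cR(\one_B)$.

It remains to show that $D:=\{h=s\}\setminus N(h)$ lies in $\cR(\one_A)\cup\cR(\one_B)$. Fix $g\in\Lambda h$, and let $D'\subseteq D$ be measurable. Both $h$ and $\one_{A\cup D'}$ are non-decreasing functions of $h+\one_{A\cup D'}$. So any $g'\in\Lambda(h+\one_{A\cup D'})$ belongs to $\Lambda h\cap\Lambda\one_{A\cup D'}$, and $g'=g$ on $D$. This proves the first of the identities
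\begin{equation}\label{eq:modular}
m(A\cup D')=m(A)+\int_{D'}g\dd\sigma,\qquad m(B\setminus D')=m(B)-\int_{D'}g\dd\sigma .
\end{equation}
The second follows in the same way from $h+\one_{B\setminus D'}$.

Since $\sigma$ has no atoms, there are $D_k\subseteq D$ with $\one_{D_k}\to\frac12\one_D$ weakly$^*$. By Proposition~\ref{prop:level}, the datum $\one_{A\cup D_k}$ has a weak solution that is a characteristic function. Let $f=\one_A+\frac12\one_D$. By Proposition~\ref{prop:dual}(1.) and~\eqref{eq:modular}, a subsequence of these solutions converges to some $\one_E$ with $\Phi_f(\one_E)\le\int gf\dd\sigma$. Lemma~\ref{lem:green} gives $g\in\sign(\frac12-\Tr\one_E)$ on $D$. Hence $D=D_+\cup D_-$, where $D_\pm=D\cap\{g=\pm1\}$.

Let $v$ be a weak solution with datum $\one_{A\cup D_-}$. By~\eqref{eq:modular},
\[
m(A)\le\Phi_{\one_A}(v)\le\Phi_{\one_{A\cup D_-}}(v)+\sigma(D_-)=m(A).
\]
So $v$ is a weak solution with datum $\one_A$, and $|\Tr v|=|1-\Tr v|+1$ on $D_-$. Thus $D_-\subseteq\cR(\one_A)$. In the same way, a weak solution with datum $\one_{B\setminus D_+}$ shows that $D_+\subseteq\cR(\one_B)$.
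\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stab}]
The sequence $(g_k)$ lies in the compact set $K$. By Theorem~\ref{thm:1}(3.), its cluster points belong to $\Lambda h$, so they equal $g$ outside $N(h)$. If $h$ has no plateau, then $N(h)$ is null and $\partial\varphi(h)$ is a singleton. For a continuous convex function, this is equivalent to G\^ateaux differentiability.
\end{proof}

\subsection{Extinction and long-time behaviour}

We first express $C_\Omega$ in terms of $m$. This is a counterpart of Cianchi's formula \cite[Theorem~1.1]{Ci}. We write $A^c=\Gamma\setminus A$.

\begin{proposition}\label{prop:C}
With the convention $2/\infty=0$,
\begin{equation}\label{eq:C}
\frac2{C_\Omega}=\inf_{0<\sigma(A)<\sigma(\Gamma)}m(A)\Big(\frac1{\sigma(A)}+\frac1{\sigma(A^c)}\Big).
\end{equation}
\end{proposition}

\begin{proof}
We have $\norm{\one_A-\overline{\one_A}}_1=2\sigma(A)\sigma(A^c)/\sigma(\Gamma)$. So the claim is that $C_\Omega$ equals the best constant $C'$ in $\norm{\one_A-\overline{\one_A}}_1\le C'm(A)$.

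If $C'<\infty$, then the layer cake formula and Proposition~\ref{prop:level} give $\norm{h-\overline h}_1\le C'\varphi(h)$ for all $h\in L^1$. As $\varphi(\Tr u)\le|Du|(\Omega)$, we get $C_\Omega\le C'$.

If $C_\Omega<\infty$ and $f=\one_A-\one_{A^c}$, then $(f-\overline f)/C_\Omega$ satisfies~\eqref{eq:K} by~\eqref{eq:poincare}, and so belongs to $K$. Hence $\norm{\one_A-\overline{\one_A}}_1=\int_A(f-\overline f)\dd\sigma\le C_\Omega\,m(A)$, that is, $C'\le C_\Omega$.
\end{proof}

\begin{proposition}\label{prop:osc}
For $h_0\in L^\infty$ and $t\ge0$, one has $\osc(e^{-t\Lambda}h_0)\le(\osc h_0-2t/C_\Omega)^+$.
\end{proposition}

\begin{proof}
Let $f\in L^\infty$, and write $f=h+\lambda g$ with $g\in\Lambda h$. Suppose $h$ is not constant. Choose $\operatorname{ess\,inf}h<s<s'<\operatorname{ess\,sup}h$, and put $A=\{h>s'\}$ and $B=\{h\le s\}$. By~\eqref{eq:tight}, $\int_Ag\dd\sigma=m(A)$ and $\int_Bg\dd\sigma=-m(B)$. Subtracting the mean values of $f$ on $A$ and on $B$, we find
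\[
\osc f\ge s'-s+\lambda\Big(\frac{m(A)}{\sigma(A)}+\frac{m(B)}{\sigma(B)}\Big).
\]
If $m(A)\le m(B)$, then $m(B)/\sigma(B)\ge m(A)/\sigma(A^c)$, because $B\subseteq A^c$. So the bracket is at least $2/C_\Omega$ by~\eqref{eq:C}. The case $m(B)\le m(A)$ is symmetric. Hence
\[
\osc J_\lambda f\le(\osc f-2\lambda/C_\Omega)^+ .
\]
We iterate this $k$ times with $\lambda=t/k$ and use that the oscillation is lower semicontinuous on $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
The set $K$ is convex and closed in $L^1$, and $f-J_\lambda f\in\lambda K$. Therefore
\begin{equation}\label{eq:tK}
h_0-e^{-t\Lambda}h_0\in tK\qquad\text{for all }h_0\in L^1,\ t\ge0 .
\end{equation}
In particular, the mean value is conserved and $|h_0-e^{-t\Lambda}h_0|\le t$ a.e. This gives the lower bounds in (1.) and (2.).

(1.) The upper bound in~\eqref{eq:T} follows from Proposition~\ref{prop:osc}. For $h_0=\one_A$, we integrate~\eqref{eq:tK} over $A$ at $t=T(\one_A)$ and obtain
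\[
\frac{\sigma(A)\,\sigma(A^c)}{\sigma(\Gamma)}\le T(\one_A)\,m(A).
\]
By~\eqref{eq:C}, $\sup_AT(\one_A)\ge\frac12C_\Omega$. So the constant is optimal.

(2.) Let $f$ be the truncation of $h_0$ at the levels $\pm t/C_\Omega$. By (1.), $e^{-t\Lambda}f=\overline f$. Since $\overline f=\overline{f-h_0}$, contractivity gives
\[
\norm{e^{-t\Lambda}h_0}_q\le\norm{h_0-f}_q+\norm{\overline f}_q\le2\,\norm{h_0-f}_q=2\,\norm{(|h_0|-t/C_\Omega)^+}_q .
\]

(3.) Suppose that $T(h_0)<\infty$ for all $h_0\in L^\infty$. By~\eqref{eq:tK}, the closed, convex, symmetric sets $kK$, $k\in\mathbb N$, cover the Banach space of bounded functions with mean value zero. By Baire's theorem, $K$ contains a ball of this space about $0$. So there is $C$ with $f-\overline f\in CK$ whenever $\norm f_\infty\le1$. For $u\in BV_\Omega$ and such $f$,
\[
\int f\,(\Tr u-\overline{\Tr u})\dd\sigma=\int(f-\overline f)\Tr u\dd\sigma\le C\,|Du|(\Omega).
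\]
Hence $C_\Omega\le C<\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{ACDM} F.~Andreu, V.~Caselles, J.~I. D\'{\i}az, and J.~M. Maz\'on, \emph{Some qualitative properties for the total variation flow}, J. Funct. Anal. \textbf{188} (2002), 516--547.

\bibitem{Anz} G.~Anzellotti, \emph{Pairings between measures and bounded functions and compensated compactness}, Ann. Mat. Pura Appl. (4) \textbf{135} (1983), 293--318.

\bibitem{BC} P.~B\'enilan and M.~G. Crandall, \emph{Completely accretive operators}, Semigroup theory and evolution equations (Delft, 1989), Dekker, 1991, pp.~41--75.

\bibitem{BBCN} L.~Bungert, M.~Burger, A.~Chambolle, and M.~Novaga, \emph{Nonlinear spectral decompositions by gradient flows of one-homogeneous functionals}, Anal. PDE \textbf{14} (2021), 823--860.

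\bibitem{CGN} A.~Chambolle, M.~Goldman, and M.~Novaga, \emph{Fine properties of the subdifferential for a class of one-homogeneous functionals}, Adv. Calc. Var. \textbf{8} (2015), 31--42.

\bibitem{Ci} A.~Cianchi, \emph{A sharp trace inequality for functions of bounded variation in the ball}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{142} (2012), 1179--1191.

\bibitem{CFNT} A.~Cianchi, V.~Ferone, C.~Nitsch, and C.~Trombetti, \emph{Balls minimize trace constants in $BV$}, J. Reine Angew. Math. \textbf{725} (2017), 41--61.

\bibitem{CL} M.~G. Crandall and T.~M. Liggett, \emph{Generation of semi-groups of nonlinear transformations on general Banach spaces}, Amer. J. Math. \textbf{93} (1971), 265--298.

\bibitem{CT} M.~G. Crandall and L.~Tartar, \emph{Some relations between nonexpansive and order preserving mappings}, Proc. Amer. Math. Soc. \textbf{78} (1980), 385--390.

\bibitem{CD} G.~Crasta and V.~De~Cicco, \emph{Anzellotti's pairing theory and the Gauss--Green theorem}, Adv. Math. \textbf{343} (2019), 935--970.

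\bibitem{DM} G.~De~Philippis and F.~Maggi, \emph{Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law}, Arch. Ration. Mech. Anal. \textbf{216} (2015), 473--568; arXiv:1402.0549.

\bibitem{ELZ} N.~Edelen, C.~Li, and J.~J. Zhu, \emph{A Bernstein-type theorem for capillary graphs in a half-space}, arXiv:2606.01715 (2026).

\bibitem{Gi} E.~Giusti, \emph{Minimal surfaces and functions of bounded variation}, Birkh\"auser, 1984.

\bibitem{Ha} R.~Hardt, \emph{On boundary regularity for integral currents or flat chains modulo two minimizing the integral of an elliptic integrand}, Comm. Partial Differential Equations \textbf{2} (1977), 1163--1232.

\bibitem{HM} D.~Hauer and J.~M. Maz\'on, \emph{The Dirichlet-to-Neumann operator associated with the $1$-Laplacian and evolution problems}, Calc. Var. Partial Differential Equations \textbf{61} (2022), Paper No.~37; arXiv:1910.12219.

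\bibitem{LS} M.~Latorre and S.~Segura~de Le\'on, \emph{Elliptic $1$-Laplacian equations with dynamical boundary conditions}, J. Math. Anal. Appl. \textbf{464} (2018), 1051--1081.

\bibitem{LeS} G.~P. Leonardi and G.~Saracco, \emph{Rigidity and trace properties of divergence-measure vector fields}, Adv. Calc. Var. \textbf{15} (2022), 133--149.

\bibitem{Ma} F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{MRS} J.~M. Maz\'on, J.~D. Rossi, and S.~Segura~de Le\'on, \emph{Functions of least gradient and $1$-harmonic functions}, Indiana Univ. Math. J. \textbf{63} (2014), 1067--1084.

\bibitem{Mo} A.~Moradifam, \emph{Existence and structure of minimizers of least gradient problems}, Indiana Univ. Math. J. \textbf{67} (2018), 1025--1037.

\bibitem{SW} B.~Solomon and B.~White, \emph{A strong maximum principle for varifolds that are stationary with respect to even parametric elliptic functionals}, Indiana Univ. Math. J. \textbf{38} (1989), 683--691.

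\bibitem{WWZ} G.~Wang, W.~Wei, and X.~Zhang, \emph{Half-space Liouville-type theorems for minimal graphs with capillary boundary}, J. Funct. Anal. \textbf{290} (2026); arXiv:2506.03417.

\end{thebibliography}
\end{document}
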